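# Diffusivity of directed polymers in weak disorder from Jensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the invariance principle for directed polymers in the whole weak disorder phase, for arbitrary nonnegative weights of mean one. The proof consists of a one-line convexity computation, Jensen's inequality and Donsker's theorem. It uses neither the FKG inequality nor the uniform integrability of the partition function, which are the two main inputs of the shortest previous proof.

## 1. Introduction

### The theorem

Let $X=(X_k)_{k\ge0}$ be the simple random walk on $\mathbb Z^d$ started at $0$, with law $P$ and expectation $E$. Extend $X$ to real times by linear interpolation, and set $X^{(n)}_t=X_{nt}/\sqrt n$ for $t\in[0,1]$. Then $X^{(n)}$ belongs to the space $C_0([0,1])$ of continuous paths in $\mathbb R^d$ started at $0$, which we equip with the uniform norm. Donsker's theorem states that $X^{(n)}$ converges in law to a Brownian motion $B$ with covariance $\frac1dI_d$. We write $\mathbf E$ for the expectation over $B$.

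The environment is a family $(\zeta_{k,x})_{k\ge1,\,x\in\mathbb Z^d}$ of i.i.d. nonnegative weights of mean $1$, with law $\mathbb P$ and expectation $\mathbb E$. For a bounded measurable function $g$ of the walk, set

$$
W_n(g)=E\Big[g(X)\prod_{k=1}^n\zeta_{k,X_k}\Big],\qquad W_n=W_n(1).
$$

When $W_n>0$, the polymer measure $P_n^\zeta$ is defined by $E^\zeta_n[g]=W_n(g)/W_n$.

The sequence $(W_n)$ is a nonnegative martingale, so it converges almost surely to a finite limit $W_\infty$. *Weak disorder* means that $\mathbb P(W_\infty>0)>0$. In that case we set $\mathbb P'=\mathbb P(\,\cdot\mid W_\infty>0)$. Since $W_n=0$ forces $W_{n+1}=0$, all the measures $P^\zeta_n$ are defined $\mathbb P'$-almost surely.

**Theorem.** *Assume that $\mathbb P(W_\infty>0)>0$. For every bounded continuous function $\varphi:C_0([0,1])\to\mathbb R$,*

$$
\lim_{n\to\infty}E^\zeta_n\big[\varphi(X^{(n)})\big]=\mathbf E[\varphi(B)]\qquad\text{in }\mathbb P'\text{-probability.}
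$$

### Previous proofs

Diffusivity for $d\ge3$ and small disorder is due to Imbrie and Spencer [5], Bolthausen [2], and Albeverio and Zhou [1]. Comets and Yoshida [4, Theorem 1.2] proved the Theorem in the whole weak disorder phase, for weights with all positive and negative moments. They used an infinite-volume polymer measure and a two-replica argument based on summability of the overlap. Junk [6] gave another approach to the central limit theorem, for variants of the model in the interior of the phase.

The statement above is due to Lacoin [8, Theorem 1.1]. His proof is the simplest one we know of, and it is the short proof referred to in the recent work of Junk and Lacoin [7]. Besides Donsker's theorem, it has two ingredients.

* **(A)** Weak disorder implies that $W_n\to W_\infty$ in $L^1$. One decomposes $W_\infty$ over shifted environments, uses translation invariance to get $\mathbb E[W_\infty]\in\{0,1\}$, and applies Scheffé's lemma.
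* **(B)** For $0\le g\le1$, one has $\mathbb E|W_n(g)-W_m(g)|\le\mathbb E|W_n-W_m|$. This is deduced from the Harris–FKG inequality.

### What is new

We replace both (A) and (B) by one observation: for $|g|\le1$, the bounded quantity

$$
8e^{-W_n}-W_n(g)^2e^{-2W_n}
$$

is a convex function of each single weight. Jensen's inequality then bounds a damped second moment of $W_n(g)$ directly. All the quantities involved are bounded, so no question of integrability arises.

Section 2 is the entire proof. Section 3 contains credits and complements, none of which the proof needs.

## 2. The proof

**Lemma.** *If $|g|\le1$ and $m\le n$, then*

$$
\mathbb E\big[W_n(g)^2e^{-2W_n}\big]\le\mathbb E\big[W_m(g)^2e^{-2W_m}\big]+8\,\mathbb E\big[e^{-W_n}-e^{-W_m}\big].\tag{1}
$$

*Proof.* Let $F_n=8e^{-W_n}-W_n(g)^2e^{-2W_n}$. Since $|W_n(g)|\le W_n$, this is a bounded function of finitely many weights.

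Regard $v=W_n(g)$ and $w=W_n$ as functions of one weight $\zeta_{k,x}\in[0,\infty)$ with $k\le n$, the other weights being fixed. Both functions are affine, and

$$
|v'|=\Big|E\Big[g(X)\mathbf 1_{\{X_k=x\}}\prod_{i\le n,\ i\ne k}\zeta_{i,X_i}\Big]\Big|\le w'.
$$

Using also $|v|\le w$, and then $2+8w+4w^2\le8e^w$, we get

$$
\begin{aligned}
(v^2e^{-2w})''&=\big(2v'^2-8vv'w'+4v^2w'^2\big)e^{-2w}\\
&\le(2+8w+4w^2)\,w'^2e^{-2w}\le 8w'^2e^{-w}=(8e^{-w})''.
\end{aligned}
$$

So $F_n$ is convex in each weight. By independence and Jensen's inequality, replacing a weight by its mean $1$ cannot increase $\mathbb E[F_n]$. Doing this, one weight at a time, for the weights at times $m+1,\dots,n$ turns $F_n$ into $F_m$. Hence $\mathbb E[F_m]\le\mathbb E[F_n]$, which is (1). ∎

*Proof of the Theorem.* We may assume that $0\le\varphi\le1$. Set $g_n(X)=\varphi(X^{(n)})-\mathbf E[\varphi(B)]$, so that $|g_n|\le1$.

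Fix $m$. Overwriting the first $m$ increments of the walk by prescribed ones moves $X^{(n)}$ by at most $2m/\sqrt n$. Donsker's theorem therefore also holds conditionally on $X_1,\dots,X_m$. This vector takes finitely many values, so for every environment

$$
W_m(g_n)=E\Big[E[g_n\mid X_1,\dots,X_m]\prod_{k=1}^m\zeta_{k,X_k}\Big]\xrightarrow[n\to\infty]{}0.
$$

Apply (1) with $g=g_n$. By bounded convergence,

$$
\limsup_{n\to\infty}\mathbb E\big[W_n(g_n)^2e^{-2W_n}\big]\le8\,\mathbb E\big[e^{-W_\infty}-e^{-W_m}\big].
$$

The right side tends to $0$ as $m\to\infty$, again by bounded convergence. Thus $W_n(g_n)e^{-W_n}\to0$ in $L^2(\mathbb P)$, and hence in $\mathbb P'$-probability. Finally,

$$
E_n^\zeta\big[\varphi(X^{(n)})\big]-\mathbf E[\varphi(B)]=\frac{W_n(g_n)e^{-W_n}}{W_ne^{-W_n}},
$$

and the denominator converges $\mathbb P'$-almost surely to $W_\infty e^{-W_\infty}>0$. ∎

## 3. Complements

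### 3.1. Origin of the ideas

The plan of comparing time $n$ with an earlier time $m$, at which Donsker's theorem applies, is taken from [8]. Convex comparison for the total mass $W_n$ is classical; see [4, Lemma 3.3].

Proving a martingale inequality by finding a function of two variables that is convex in all admissible directions is Burkholder's method [3]. It suits this problem because, when the weights are revealed one site at a time, the increments of $W(g)$ are dominated by those of $W$. We use no result from that theory.

### 3.2. The weights need not be i.i.d.

List the space-time sites that the walk can reach in order of increasing time, breaking ties in any fixed way.

**Proposition 1.** *The Lemma and the Theorem hold for any nonnegative environment in which each weight in the list has conditional mean $1$ given the preceding ones.*

*Proof.* In the proof of the Lemma, replace the weights by $1$ from last to first. At each step, apply Jensen's inequality conditionally on the preceding weights. This gives (1).

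Since $W_n$ is affine in each weight, the same successive conditioning shows that $(W_n)$ is a martingale. So $W_\infty$ exists and is finite. The proof of the Theorem uses nothing else about the environment. ∎

In this generality both uniform integrability and the FKG inequality can fail. This confirms that Section 2 does not use either of them implicitly.

For an example, let $e_1$ be a unit coordinate vector. Let $\zeta_{1,e_1}$ be uniform on $\{\frac12,\frac32\}$, and let the other weights at time $1$ equal $1$.

* If $\zeta_{1,e_1}=\frac32$, let all later weights equal $1$. Then $W_\infty=1+\frac1{4d}$.
* If $\zeta_{1,e_1}=\frac12$, let the later weights be i.i.d., equal to $4d$ with probability $\frac1{4d}$ and to $0$ otherwise. By a union bound over paths, $W_n>0$ has conditional probability at most $(2d)^n(4d)^{1-n}$. So $W_\infty=0$.

Thus $0<\mathbb E[W_\infty]<1$, and (A) fails. The increasing events $\{\zeta_{1,e_1}>1\}$ and $\{\zeta_{2,0}>1\}$ are disjoint and have positive probability, so the FKG inequality fails too.

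### 3.3. Events that do not depend on the first steps

The Lemma also gives the companion result [8, Proposition 1.2]. Let $\mathcal G_m=\sigma(X_{m+i}-X_m:i\ge0)$, and let $\mathbb E'$ denote the expectation under $\mathbb P'$.

**Proposition 2.** *In weak disorder,*

$$
\lim_{m\to\infty}\ \sup_{A\in\mathcal G_m}\ \sup_{n\ge0}\ \mathbb E'\big|P_n^\zeta(A)-P(A)\big|=0.
$$

*Proof.* Let $A\in\mathcal G_m$ and $g=\mathbf 1_A-P(A)$. By independence of the increments of the walk, $W_n(g)=0$ for $n\le m$. Together with (1), this gives for every $n\ge0$

$$
\mathbb E\big[W_n(g)^2e^{-2W_n}\big]\le\delta_m:=8\sup_{\ell\ge m}\mathbb E\big[e^{-W_\ell}-e^{-W_m}\big].
$$

By bounded convergence, $\delta_m\to0$. The random variable $\kappa=\inf_nW_ne^{-W_n}$ is positive $\mathbb P'$-almost surely. For $\varepsilon>0$, splitting on the event $\{\kappa<\varepsilon\}$ and using the Cauchy–Schwarz inequality gives

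$$
\mathbb E'\big|P^\zeta_n(A)-P(A)\big|\le\mathbb P'(\kappa<\varepsilon)+\frac1\varepsilon\sqrt{\frac{\delta_m}{\mathbb P(W_\infty>0)}}.
$$

The right side depends on neither $A$ nor $n$. Let $m\to\infty$, and then $\varepsilon\to0$. ∎
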